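# Optimal relaxation rates for damped Euler and Euler–Poisson flows beyond singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved, without a rate, that entropy solutions of the one-dimensional damped pressureless Euler–Poisson system converge weakly to a drift equation. We prove the relaxation limit at the optimal rate in every dimension, with or without pressure, for semiconvex interaction kernels that may have a corner. The estimate holds for every weak solution satisfying the energy inequality, and neither the solution nor its limit needs to be regular. For convex potentials it is uniform in time, with an explicit dimension-free constant. For pressureless flow with a convex kernel we also obtain the optimal rate for the velocity. For Tang's system we obtain sharp bounds in all Wasserstein distances under the original hypotheses.

## 1. Introduction

We study the limit $\varepsilon\to0$ of
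$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\varepsilon\big[\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)\big]+\nabla P(\rho)=-\rho\, b[\rho]-\rho u \tag{1}
$$
on $\mathbb R^d$, where $b[\rho]=\nabla V+\nabla N*\rho$. The formal limit is
$$
\partial_t\bar\rho=\Delta P(\bar\rho)+\operatorname{div}(\bar\rho\, b[\bar\rho]). \tag{2}
$$
For $d=1$, $P=V=0$, $N=|x|/2$ and $\varepsilon=\tau^2$, system (1) is the attractive pressureless Euler–Poisson system with relaxation time $\tau$, written in slow time. Both (1) and (2) then form Dirac masses.

### Previous results

* Tang [16, Theorem 2.7] treats this one-dimensional system for a finite initial measure and a bounded initial velocity. The theorem gives $\rho^\tau\rightharpoonup\bar\rho$ with no rate. It also asserts that $u^\tau\to\bar u$ at $\bar\rho$-almost every point. That assertion needs to be reformulated; see §6.3.
* Carrillo, Choi and Tse [3] introduced a second-order differential inequality for $W_2^2$ and used it to prove the overdamped limit. They assume Lipschitz velocities and a uniformly convex energy with $C^1$ potentials. The method gives $\int_0^TW_2^2\,dt=O(\varepsilon)$, that is, rate $\sqrt\varepsilon$; see also Carrillo and Choi [2].
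* The relative energy method gives rate $\varepsilon$ for well-prepared data on bounded time intervals (Lattanzio and Tzavaras [8], Choi [5]). It requires a regular limit solution, with Lipschitz velocity, so it stops at the first singularity.
* Di Francesco, Fagioli and Iorio [7] prove a large damping limit for one-dimensional sticky solutions with smooth kernels.
* Choi and Jung [6], and Peng, Shou and Xu [12], obtain global relaxation limits for Euler–Poisson systems with pressure, for large smooth data.

### What is new

Theorem 1 gives rate $\varepsilon$ for arbitrary dissipative solutions and nonsmooth limits, in any dimension. It allows vacuum, shocks, Dirac masses and nonuniqueness for (1). Theorem 2 gives strong convergence of the velocity through collisions. Theorem 3 makes Tang's theorem quantitative for all of Tang's data. The rates are optimal (§6.2). To my knowledge these estimates were not previously known.

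There are two main ingredients. First, the inequality of [3] holds for all dissipative solutions; we prove this with test functions that are convex jointly in $(t,x)$. Second, after an exponential time average, its error term of order $\varepsilon$ cancels exactly against the energy dissipation. This cancellation is in the spirit of the optimal error estimates for the implicit Euler scheme [11, 14].

The Coulomb kernel in dimension $d\ge2$ is not semiconvex and is not covered here.

## 2. Setting and results

Let $P(r)=ar^\gamma$ with $a\ge0$ and $\gamma\ge1$. Let $V\in C^1(\mathbb R^d)$, and let $N\in C(\mathbb R^d)\cap C^1(\mathbb R^d\setminus\{0\})$ be even, with the convention $\nabla N(0)=0$. Assume that $\nabla V$ and $\nabla N$ grow at most linearly. Assume also that $V+\frac{\lambda_V}2|x|^2$ and $N+\frac{\lambda_N}2|x|^2$ are convex for some $\lambda_V,\lambda_N\ge0$, and put $\lambda=\lambda_V+\lambda_N$. Examples are $N=|x|/2$, with $\lambda_N=0$, and $N=1-e^{-|x|}$.

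On the Wasserstein space $(\mathcal P_2(\mathbb R^d),W_2)$ define
$$
F=\mathcal U+\mathcal G,\qquad \mathcal G(\rho)=\int V\,d\rho+\frac12\iint N(x-y)\,d\rho\, d\rho .
$$
If $a=0$, then $\mathcal U=0$. If $a>0$, then $\mathcal U(\rho)=\frac a{\gamma-1}\int\rho^\gamma$ for $\gamma>1$ and $\mathcal U(\rho)=a\int\rho\log\rho$ for $\gamma=1$, with the value $+\infty$ when $\rho$ has no density.

For any square-integrable random variables $X\sim\mu$ and $Y\sim\sigma$,
$$
\mathcal G(\sigma)\ge\mathcal G(\mu)+\mathbb E\big[b[\mu](X)\cdot(Y-X)\big]-\tfrac\lambda2\,\mathbb E|Y-X|^2 . \tag{3}
$$
To see this, apply the tangent inequality to $V(Y)-V(X)$ and to $N(Y-Y')-N(X-X')$, where $(X',Y')$ is an independent copy of $(X,Y)$, and use that $\nabla N$ is odd.

### The limit flow

The functional $F$ is lower semicontinuous, bounded below on bounded sets, and $(-\lambda)$-convex along generalized geodesics [1, §9.3]. Fix $\rho_0\in\mathcal P_2$ with $F(\rho_0)<\infty$.

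By [1, Theorems 2.4.15 and 11.2.1] there is a unique locally absolutely continuous curve $\bar\rho_t$ starting at $\rho_0$ such that, whenever $F(\mu)<\infty$,
$$
\frac d{dt}\frac12W_2^2(\bar\rho_t,\mu)\le F(\mu)-F(\bar\rho_t)+\frac\lambda2W_2^2(\bar\rho_t,\mu)\quad\text{for a.e. }t. \tag{4}
$$
This is the gradient-flow solution of (2). Write $\bar u_t$ for its velocity and $\|\bar u_t\|$ for the norm in $L^2(\bar\rho_t)$. Then $\|\bar u_t\|$ equals the slope $|\partial F|(\bar\rho_t)$ for a.e. $t$. The slope is finite for $t>0$, and $e^{-\lambda t}|\partial F|(\bar\rho_t)$ is nonincreasing on $[0,\infty)$. Moreover
$$
D(t):=F(\rho_0)-F(\bar\rho_t)=\int_0^t\|\bar u_r\|^2dr .
$$

Put
$$
k(t)=\varepsilon^{-1}e^{-t/\varepsilon},\qquad L=|\partial F|(\rho_0)\in[0,\infty],\qquad L_\varepsilon^2=\int_0^\infty k(t)\|\bar u_t\|^2dt .
$$
Then $L_\varepsilon^2\le L^2/(1-2\lambda\varepsilon)$ when $2\lambda\varepsilon<1$. By dominated convergence, $\varepsilon L_\varepsilon^2\to0$ as $\varepsilon\to0$, even if $L=\infty$.

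The slope $L$ is always finite if $a=0$. If $a>0$, it is finite when $P(\rho_0)\in W^{1,1}$ and $\nabla P(\rho_0)/\rho_0\in L^2(\rho_0)$ [1, Theorem 10.4.6]. If $a=0$ and $V=0$, then by [4],
$$
\bar u_t=-b[\bar\rho_t],\qquad |\partial F|(\mu)=\|b[\mu]\|_{L^2(\mu)} .
$$

### Dissipative solutions

Let $u_0\in L^2(\rho_0)$ and $U=\|u_0\|_{L^2(\rho_0)}$. The initial velocity may depend on $\varepsilon$.

**Definition.** A *dissipative solution* is a Borel family $(\rho_t,u_t,R_t)_{t\ge0}$, where $\rho_t$ is a narrowly continuous curve of probability measures and $R_t$ is a positive semidefinite matrix-valued measure, with the following properties.

1. The function $K(t)=\int|u_t|^2d\rho_t+\operatorname{tr}R_t(\mathbb R^d)$ is locally integrable on $[0,\infty)$.
2. System (1), with $\rho u\otimes u+R$ in place of $\rho u\otimes u$, holds in distributions with data $(\rho_0,u_0)$.
3. With $E(t)=\frac\varepsilon2K(t)+F(\rho_t)$, the function $E(t)+\int_0^tK$ is essentially nonincreasing and is at most $E_0=\frac\varepsilon2U^2+F(\rho_0)$.

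Ordinary weak solutions satisfying the energy inequality are the case $R=0$. If $a=0$ and $V,N$ are Lipschitz, dissipative solutions exist for all data in every dimension (§7). We do not address existence in the other cases.

**Theorem 1 (density).** Every dissipative solution satisfies, for all $t\ge0$,
$$
W_2^2(\rho_t,\bar\rho_t)\le\varepsilon^2e^{3\lambda t}\Big[(U+L_\varepsilon)^2+L_\varepsilon^2+4\lambda D(t)\Big].
$$
In particular, if $V$ and $N$ are convex,
$$
\sup_{t\ge0}W_2(\rho_t,\bar\rho_t)\le\omega:=\varepsilon\sqrt{(U+L)^2+L^2}\le\varepsilon\,(U+\sqrt2\,L). \tag{5}
$$

So the error is $O(\varepsilon)$ when $U$ is bounded and $L<\infty$. It is $O(\sqrt\varepsilon)$ when only the initial energy is bounded. For $V=N=0$, estimate (5) applies to damped isentropic gas dynamics with vacuum and its porous medium limit. The proof uses only the bound by $E_0$ in property 3.

**Theorem 2 (velocity).** Let $a=0$ and $V=0$, and let $N$ be convex. For a dissipative solution, let $\pi_t$ be any Borel family of optimal couplings of $\rho_t$ and $\bar\rho_t$, and put
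$$
e(t)=\int|u_t(x)-\bar u_t(y)|^2d\pi_t(x,y)+2\operatorname{tr}R_t(\mathbb R^d).
$$
Then, for every $s\ge0$,
$$
\int_s^\infty e(t)\,dt\le13\,\omega L+\min\Big\{\varepsilon U^2,\ \frac{3\omega^2}{s}\Big\}.
$$
For $s=0$ the minimum means $\varepsilon U^2$.

Now consider Tang's system. Dividing mass, $x$ and $u$ by the total mass, we may assume that the total mass is $1$. Let $v_0$ be the initial velocity before the slow-time scaling, so that $u_0=v_0/\tau$. Put $b_0=b[\rho_0]=\frac12\operatorname{sgn}*\rho_0$, and note that $|b_0|\le\frac12$.

**Theorem 3 (pressureless Euler–Poisson).** Let $\rho_0$ be any probability measure on $\mathbb R$, with no moment assumption, and let $v_0\in L^\infty(\rho_0)$. Let $(\rho^\tau,u^\tau)$ and $(\bar\rho,\bar u)$ be the solutions in [16, Theorem 2.7], with quantile functions $X^\tau_t$ and $\bar X_t$.

(i) For all $t\ge0$ and $1\le p\le\infty$,
$$
W_p(\rho^\tau_t,\bar\rho_t)\le(1-e^{-t/\tau^2})\,\|\tau v_0+\tau^2b_0\|_{L^p(\rho_0)} .
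$$

(ii) With $\omega_\tau=\tau\|v_0\|_{L^2(\rho_0)}+\tau^2/2$, for all $s\ge0$,
$$
\int_s^\infty\big\|u^\tau_t\circ X_t^\tau-\bar u_t\circ\bar X_t\big\|_{L^2(0,1)}^2dt\le4\omega_\tau+\min\Big\{\|v_0\|^2_{L^2(\rho_0)},\ \frac{3\omega_\tau^2}s\Big\}.
$$
In particular, the integral over $[\tau,\infty)$ is $O(\tau)$.

## 3. A second-order inequality for weak solutions

Fix a dissipative solution, and write $f(t)=F(\rho_t)$ and $\bar f(t)=F(\bar\rho_t)$. The continuity equation gives $\rho_t\in\mathcal P_2$ and $W_2(\rho_s,\rho_t)\le\int_s^tK^{1/2}$ [1, Chapter 8]. Lower semicontinuity of $F$ and property 3 then give
$$
f(t)+\int_0^tK\le E_0\quad\text{for all }t,\qquad \operatorname*{ess\,lim\,sup}_{t\downarrow0}K(t)\le U^2 . \tag{6}
$$
Since $F$ is bounded below on bounded sets, the functions $f$, $K$, $\int P(\rho_t)$ and $\|b[\rho_t]\|_{L^2(\rho_t)}$ are essentially bounded on bounded time intervals.

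The next lemma uses the positivity of the space-time mass–momentum tensor, a structure emphasized by Serre [15].

**Lemma 4.** Let $(\mu_t)_{t>0}$ be a $W_2$-continuous curve of strictly positive densities. Suppose that $j,S,q\in L^\infty_{\rm loc}((0,\infty);L^1(\mathbb R^d))$ satisfy
$$
\partial_t\mu+\operatorname{div}j=0,\qquad\partial_tj+\operatorname{div}S=q,\qquad
\mathbb M:=\begin{pmatrix}\mu&j^{\mathsf T}\\ j&S\end{pmatrix}\ge0 .
$$
Let $\sigma$ be a compactly supported probability measure, let $T_t$ be the optimal map from $\mu_t$ to $\sigma$, and let $c(t)=\int x\cdot T_t\,\mu_t\,dx$. Then, in distributions,
$$
c'=\int T_t\cdot j_t\,dx,\qquad c''\ge\int T_t\cdot q_t\,dx .
$$

*Proof.* First let $\sigma=\sum_{i=1}^n\sigma_i\delta_{y_i}$, with distinct $y_i$ and $\sigma_i>0$. For $\psi\in\mathbb R^n$ with $\sum\sigma_i\psi_i=0$, put
$$
\varphi_\psi(x)=\max_i\,(x\cdot y_i-\psi_i).
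$$
Kantorovich duality says that $c(t)=\min_\psi\int\varphi_\psi\,\mu_t$, and that $\nabla\varphi_\psi=T_t$ a.e. for every minimizer. Let $\Psi(t)$ be the set of minimizers. It is convex.

Locally uniformly in $t$ we have $\int\varphi_\psi\mu_t\ge-\min_i\psi_i-C$. Hence the sets $\Psi(t)$ are locally uniformly bounded. By continuity, limit points of $\Psi(s)$ as $s\to t$ lie in $\Psi(t)$. Also, $\psi^m\to\psi$ implies $\nabla\varphi_{\psi^m}\to\nabla\varphi_\psi$ boundedly and a.e. Together these facts give:

$(*)$ For each $z\in L^1(\mathbb R^d;\mathbb R^d)$, we have $\int\nabla\varphi_\psi\cdot z\to\int T_t\cdot z$ as $h\to0$, uniformly over $\psi$ in the convex hull of $\bigcup_{|s-t|\le h}\Psi(s)$.

*First derivative.* For fixed $\psi$,
$$
\int\varphi_\psi(\mu_s-\mu_t)=\int_t^s\!\!\int\nabla\varphi_\psi\cdot j_r\,dx\,dr .
$$
This is an upper bound for $c(s)-c(t)$ if $\psi\in\Psi(t)$, and a lower bound if $\psi\in\Psi(s)$. So $c$ is locally Lipschitz. By $(*)$, $c'(t)=\int T_t\cdot j_t$ at Lebesgue points of $r\mapsto j_r\in L^1$.

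*Second derivative.* Fix $0<h<t$. Let $r\mapsto\psi(r)$ be affine with $\psi(t\pm h)\in\Psi(t\pm h)$. The function $\Phi(r,x)=\varphi_{\psi(r)}(x)$ is a maximum of finitely many affine functions of $(r,x)$. It is therefore Lipschitz and jointly convex.

Any space-time mollification $\tilde\Phi$ is convex and has bounded first and second derivatives. Using spatial cutoffs, the equations give
$$
\frac{d^2}{dr^2}\int\tilde\Phi\,\mu_r=\int\nabla^2_{r,x}\tilde\Phi:\mathbb M+\int\nabla_x\tilde\Phi\cdot q_r\ \ge\ \int\nabla_x\tilde\Phi\cdot q_r .
$$
Removing the mollification, $J(r)=\int\Phi(r,\cdot)\mu_r$ satisfies $J''\ge\int\nabla\varphi_{\psi(r)}\cdot q_r$. Since $J(t\pm h)=c(t\pm h)$ and $J(t)\ge c(t)$,
$$
\frac{c(t+h)-2c(t)+c(t-h)}{h^2}\ge\int_{t-h}^{t+h}\frac{h-|r-t|}{h^2}\int\nabla\varphi_{\psi(r)}\cdot q_r\,dx\,dr .
$$
The right side is bounded locally uniformly in $t$ as $h\to0$. By $(*)$ it tends to $\int T_t\cdot q_t$ at Lebesgue points of $q$. Multiplying by a nonnegative test function of $t$ and applying Fatou's lemma proves the claim.

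*General $\sigma$.* Approximate $\sigma$ by finitely supported measures in a fixed ball. The functions $c$ converge locally uniformly. For each $t$ the optimal maps converge boundedly and in $\mu_t$-measure [17, Corollary 5.23], hence locally in Lebesgue measure. Both assertions pass to the limit. ∎

Write $(k*z)(t)=\int_0^tk(t-r)z(r)\,dr$.

**Proposition 5.** Let $\sigma\in\mathcal P_2$ with $F(\sigma)<\infty$, and let $g_\sigma(t)=\frac12W_2^2(\rho_t,\sigma)$. Then
$$
\varepsilon g_\sigma''+g_\sigma'\le H_\sigma:=\varepsilon K+F(\sigma)-f+\lambda g_\sigma\quad\text{in }\mathcal D'(0,\infty), \tag{7}
$$
and for a.e. $t$,
$$
g_\sigma'(t)\le e^{-t/\varepsilon}\,U\,W_2(\rho_0,\sigma)+(k*H_\sigma)(t). \tag{8}
$$

*Proof.* The normalized restrictions of $\sigma$ to large balls converge to $\sigma$ in $W_2$ and in energy. So it suffices to prove (7) for compactly supported $\sigma$.

Let $G_\eta$ be the Gaussian density with covariance $\eta^2\mathrm{Id}$, where $0<\eta\le1$. Write $b=b[\rho_t]$, and set
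$$
\mu=\rho*G_\eta,\quad j=(\rho u)*G_\eta,\quad S=(\rho u\otimes u+R)*G_\eta,\quad \Pi=P(\rho)*G_\eta,\quad\beta=(b\rho)*G_\eta .
$$
Lemma 4 applies with $\varepsilon q=-j-\nabla\Pi-\beta$. It gives
$$
\varepsilon c''+c'\ge-\int T_t\cdot(\nabla\Pi+\beta).
$$
Testing (1) with cutoffs of $|x|^2/2$ and $x$ shows that $I=\frac12\int|x|^2d\rho_t$ satisfies
$$
\varepsilon I''+I'=\varepsilon K+d\int P(\rho_t)-\int x\cdot b\,d\rho_t .
$$
The function $g^\eta=\frac12W_2^2(\mu_t,\sigma)$ equals $I-c$ plus a constant. Therefore
$$
\varepsilon (g^\eta)''+(g^\eta)'\le\varepsilon K+\Big[d\int P(\rho_t)+\int T_t\cdot\nabla\Pi\Big]+\Big[\int T_t\cdot\beta-\int x\cdot b\,d\rho_t\Big]. \tag{9}
$$

*The force bracket.* Let $X\sim\rho_t$, let $Z$ be an independent standard Gaussian, and put $Y=T_t(X+\eta Z)\sim\sigma$. The second bracket equals $\mathbb E[b(X)\cdot(Y-X)]$. By (3) it is at most
$$
\mathcal G(\sigma)-\mathcal G(\rho_t)+\tfrac\lambda2\big(W_2(\rho_t,\sigma)+2\eta\sqrt d\big)^2 .
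$$

*The pressure bracket.* It vanishes if $a=0$, so let $a>0$. Write $T_t=\nabla\varphi$ with $\varphi$ convex and Lipschitz, and let $\mathsf H\ge0$ be its Alexandrov Hessian. As measures, $\Delta\varphi\ge\operatorname{tr}\mathsf H\,dx$. The function $\Pi$ is smooth and in $W^{1,1}$, and $\Pi\ge P(\mu_t)$ by Jensen's inequality. Hence
$$
-\int T_t\cdot\nabla\Pi\ge\int P(\mu_t)\operatorname{tr}\mathsf H .
$$
Since $\sigma$ has a density, $\mu_t=\sigma(T_t)\det\mathsf H$ a.e., by McCann [9, Theorem 4.4]. For $\gamma>1$ this gives
$$
\mathcal U(\sigma)-\mathcal U(\mu_t)=\int P(\mu_t)\,\frac{(\det\mathsf H)^{1-\gamma}-1}{\gamma-1}.
$$
For $\gamma=1$ the fraction is replaced by $-\log\det\mathsf H$. In both cases this factor is at least $-\log\det\mathsf H\ge d-\operatorname{tr}\mathsf H$. So the first bracket in (9) is at most
$$
\mathcal U(\sigma)-\mathcal U(\mu_t)+d\int\big(P(\rho_t)-P(\mu_t)\big).
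$$
As $\eta\to0$ this tends to $\mathcal U(\sigma)-\mathcal U(\rho_t)$. For $\gamma>1$ this follows from convergence in $L^\gamma$. For $\gamma=1$ it follows from Jensen's inequality and lower semicontinuity.

The upper bounds for both brackets are locally bounded in $t$, uniformly in $\eta$. Also $g^\eta\to g_\sigma$ locally uniformly. This proves (7).

Inequality (7) says that $(e^{t/\varepsilon}g_\sigma')'\le\varepsilon^{-1}e^{t/\varepsilon}H_\sigma$. Integrate this between almost every pair of times $s<t$. Use $g_\sigma'(s)\le K(s)^{1/2}W_2(\rho_s,\sigma)$, and let $s\downarrow0$ using (6). This gives (8). ∎

## 4. Proof of Theorem 1

Assume $L_\varepsilon<\infty$, since otherwise there is nothing to prove. Define
$$
A(t)=e^{-t/\varepsilon}f(0)+\big(k*(f-\varepsilon K)\big)(t).
$$
Then $\varepsilon A'+A=f-\varepsilon K$ and $A(0)=f(0)$. Inequality (8) becomes
$$
g_\sigma'(t)\le F(\sigma)-A(t)+e^{-t/\varepsilon}\big[UW_2(\rho_0,\sigma)+f(0)-F(\sigma)\big]+\lambda(k*g_\sigma)(t). \tag{10}
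$$
For $\sigma=\bar\rho_s$, the right side is jointly continuous in $(s,t)$.

**Step 1: a differential inequality.** The function $w(t)=\frac12W_2^2(\rho_t,\bar\rho_t)$ is locally absolutely continuous, and $w(0)=0$. Split its increment as
$$
w(t+h)-w(t)=\big[g_{\bar\rho_{t+h}}(t+h)-g_{\bar\rho_{t+h}}(t)\big]+\big[\tfrac12W_2^2(\rho_t,\bar\rho_{t+h})-\tfrac12W_2^2(\rho_t,\bar\rho_t)\big]. \tag{11}
$$
Bound the first bracket by integrating (10) over $[t,t+h]$ with $\sigma=\bar\rho_{t+h}$. Bound the second by integrating (4) with $\mu=\rho_t$. Divide by $h$ and let $h\downarrow0$. The terms $\bar f(t)$ cancel, and for a.e. $t$,
$$
w'(t)\le f(t)-A(t)+\ell(t)+\lambda w(t)+\lambda(k*g_{\bar\rho_t})(t), \tag{12}
$$
where $\ell(t)=e^{-t/\varepsilon}\,[\,UW_2(\rho_0,\bar\rho_t)+D(t)\,]$.

**Step 2: the cancellation.** Let $Q(t)=\int_0^t(f-A)$. The equation for $A$ gives
$$
Q=\varepsilon\Big(A-f(0)+\int_0^tK\Big).
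$$
Since $Q'=f-A$, the energy inequality (6) yields
$$
Q'+\frac Q\varepsilon=f(t)-f(0)+\int_0^tK\le\frac\varepsilon2U^2 .
$$
As $Q(0)=0$, we conclude that
$$
Q(t)\le\tfrac12\varepsilon^2U^2\qquad\text{for all }t\ge0. \tag{13}
$$

**Step 3: the initial layer.** We have $W_2(\rho_0,\bar\rho_t)\le\int_0^t\|\bar u_r\|dr$. By Fubini and Cauchy–Schwarz,
$$
\int_0^\infty\ell\le\varepsilon^2\int_0^\infty k(r)\big(U\|\bar u_r\|+\|\bar u_r\|^2\big)dr\le\varepsilon^2(UL_\varepsilon+L_\varepsilon^2). \tag{14}
$$
For $\lambda=0$, (12)–(14) prove the theorem.

**Step 4: the case $\lambda>0$.** For $r\le t$,
$$
g_{\bar\rho_t}(r)\le2w(r)+W_2^2(\bar\rho_r,\bar\rho_t)\le2w(r)+(t-r)\int_r^t\|\bar u\|^2 .
$$
Since $\int_0^\infty h^2k(h)\,dh=2\varepsilon^2$, Fubini gives
$$
\int_0^{t}(k*g_{\bar\rho_s})(s)\,ds\le2\int_0^tw+2\varepsilon^2D(t).
$$
Integrating (12), we obtain
$$
w(t)\le\frac{\varepsilon^2}2\big[(U+L_\varepsilon)^2+L_\varepsilon^2+4\lambda D(t)\big]+3\lambda\int_0^tw .
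$$
Since $D$ is nondecreasing, Gronwall's lemma completes the proof. ∎

**Remark (repulsive Euler–Poisson with pressure).** If $d=1$ and $a>0$, Theorem 1 still holds when $-\kappa|x|$, with $\kappa>0$, is added to $N$.

Indeed, the added energy is $\mathcal G_1(\mu)=-\kappa\int_0^1(2\zeta-1)X_\mu(\zeta)\,d\zeta$, where $X_\mu$ is the quantile function. It is continuous and linear in $X_\mu$, so the facts about the limit flow are unchanged. The only other step affected is the force bracket in (9). Since $\rho_t$ has no atoms, the added force $b_1(x)=-\kappa\,(2\rho_t((-\infty,x])-1)$ is bounded and continuous. As $\eta\to0$, the law of $(X,Y)$ tends to the unique optimal coupling, which is the monotone one. Hence $\mathbb E[b_1(X)(Y-X)]\to\mathcal G_1(\sigma)-\mathcal G_1(\rho_t)$, as required.

## 5. Proof of Theorem 2

Here $F=\mathcal G\ge N(0)/2$. So $f$ is continuous and bounded, and $K$ and $\|\bar u\|^2$ are integrable on $(0,\infty)$. Also $\|\bar u_t\|\le L$.

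**Step 1: the convexity gap.** Define
$$
B(t)=f(t)-\bar f(t)+\int\bar u_t(y)\cdot(x-y)\,d\pi_t .
$$
By (3) and (5),
$$
B\ge0,\qquad|f-\bar f-B|\le\omega\|\bar u_t\|\le\omega L . \tag{15}
$$
For a.e. $t$ we have $W_2\big(\bar\rho_{t+h},(\mathrm{id}+h\bar u_t)_\#\bar\rho_t\big)=o(h)$ [1, Proposition 8.4.6]. Thus the second bracket in (11) is at most $h(f-\bar f-B)(t)+o(h)$. This improves (12) to $w'+B\le f-A+\ell$. By (13) and (14),
$$
\int_0^\infty B\le\omega^2/2 . \tag{16}
$$

**Step 2: averaged trajectories.** By the superposition principle [1, Theorem 8.2.1], there is a random absolutely continuous path with $X_t\sim\rho_t$ and $\dot X_t=u_t(X_t)$ for a.e. $t$. For $\theta>0$ define the forward average
$$
\hat z(t)=\int_0^\infty\theta^{-1}e^{-h/\theta}z(t+h)\,dh ,\qquad\text{so that}\quad \hat z-z=\theta\hat z' .
$$
Let $\xi$ be the forward average of $\dot X$. Then $\theta\xi=\hat X-X$, $\ \dot X=\xi-\theta\dot\xi$, and $\mathbb E|\xi_t|^2\le\hat K(t)$. Expanding the square gives
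$$
\mathbb E|\dot X-\xi|^2=\mathbb E|\dot X|^2-\mathbb E|\xi|^2+\theta\,(\mathbb E|\xi|^2)' . \tag{17}
$$

Fix $t$. Enlarge the probability space so that it carries a variable $Y$ with $(X_t,Y)\sim\pi_t$. Applying (3) at the base point $\bar\rho_t$ gives
$$
f(t+h)\ge\bar f(t)-\mathbb E\big[\bar u_t(Y)\cdot(X_{t+h}-Y)\big]=f(t)-B(t)-\mathbb E\big[\bar u_t(Y)\cdot(X_{t+h}-X_t)\big].
$$
Averaging in $h$ gives $-\mathbb E[\bar u_t(Y)\cdot\xi_t]\le\hat f'+B/\theta$. Since $\|\bar u_t\|^2=-\bar f'$,
$$
\mathbb E|\xi_t-\bar u_t(Y)|^2\le\mathbb E|\xi_t|^2-\bar f'+2\hat f'+2B/\theta . \tag{18}
$$
Add (17) and (18), and use $\frac12|v+v'|^2\le|v|^2+|v'|^2$. For a.e. $t$ we get
$$
\tfrac12e\le K-\bar f'+2\hat f'+2B/\theta+\theta\,(\mathbb E|\xi|^2)' . \tag{19}
$$

**Step 3: integration.** Set $E(0)=E_0$. For $s=0$ and for a.e. $s>0$, we have $f(t)+\int_s^tK\le E(s)$ for all $t\ge s$. Fix such an $s$ and let $t_1>s$. Averaging over $t=t_1+h$ gives
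$$
\hat f(t_1)+\int_s^{t_1}K+\theta\hat K(t_1)\le E(s).
$$
Integrate (19) over $[s,t_1]$, and use this inequality together with (16):
$$
\frac12\int_s^{t_1}e\le E(s)+\bar f(s)-2\hat f(s)+\frac{\omega^2}\theta+\big[\hat f(t_1)-\bar f(t_1)\big].
$$
Since $\bar f$ is nonincreasing, (15) bounds the last bracket by the forward average of $B+\omega\|\bar u\|$ at $t_1$. That average tends to $0$ as $t_1\to\infty$, because $B\in L^1$ and $\|\bar u\|\in L^2$.

By (15) we also have $\hat f(s)\ge\bar f(s)-\theta L^2-\omega L$. Therefore
$$
\frac12\int_s^\infty e\le E(s)-\bar f(s)+2\omega L+\inf_{\theta>0}\Big(2\theta L^2+\frac{\omega^2}\theta\Big)\le E(s)-\bar f(s)+5\omega L. \tag{20}
$$
Taking $s=0$ gives $\int_0^\infty e\le\varepsilon U^2+10\omega L$, which implies the first bound.

For the second bound, note that $E-\bar f\le\frac\varepsilon2K+B+\omega L$. By (6) and (15),
$$
\int_0^tK\le\frac\varepsilon2U^2+tL^2+\omega L .
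$$
Average (20) over $s\in(0,t)$, and use $\varepsilon U\le\omega$ and $\varepsilon L\le\omega$:
$$
\frac12\int_t^\infty e\le\frac1t\Big(\frac{\varepsilon^2U^2}4+\frac{\varepsilon\omega L}2+\frac{\omega^2}2\Big)+\frac{\varepsilon L^2}2+6\omega L\le\frac{5\omega^2}{4t}+\frac{13}2\,\omega L .
$$
This completes the proof. ∎

## 6. The one-dimensional Euler–Poisson system

We use two facts from [16], rewritten in slow time.

**(T1)** [16, Theorem 2.3.] The pair $(\rho^\tau,u^\tau)$ is a weak solution of (1) with bounded velocity. Its distribution function $m$ satisfies $\partial_tm=-\rho^\tau u^\tau$. For a.e. $t$, Oleinik's condition $u^\tau_t(x')-u^\tau_t(x)\le(x'-x)/t$ holds for $x<x'$. Finally, $\rho^\tau_t|u^\tau_t|^2\rightharpoonup\rho_0u_0^2$ as $t\downarrow0$.

**(T2)** [16, the formulas in Theorems 2.3 and 2.6.] Let $X_0$ be the quantile function of $\rho_0$, and put
$$
\bar\Xi_t=X_0-t\,b_0\circ X_0,\qquad\Xi_t=\bar\Xi_t+(1-e^{-t/\tau^2})\,(\tau v_0+\tau^2b_0)\circ X_0 .
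$$
Then $m(x,t)$ minimizes $\zeta\mapsto\int_{1/2}^\zeta(\Xi_t-x)$ over $[0,1]$. The distribution function of $\bar\rho_t$ does the same with $\bar\Xi_t$, and $\bar u=-b[\bar\rho]$.

The function in (T2) is Tang's generalized potential in the mass variable, normalized at a finite base point. It is affine on each interval corresponding to an atom of $\rho_0$, so including these intervals does not change its minimum.

### 6.1. Proof of Theorem 3

**Step 1: for compactly supported $\rho_0$, the solution is dissipative with $R=0$.** Drop the superscript $\tau$. The support stays bounded on bounded time intervals. Define $\mu,j,S$ by Gaussian convolution as in §3, and put
$$
v=j/\mu,\qquad \alpha=-(u+b)/\varepsilon,\qquad q=(\alpha\rho)*G_\eta .
$$
Let $X\sim\rho_t$, and let $Z$ be an independent standard Gaussian. Conditionally on $X+\eta Z=x$,
$$
v=\mathbb E[u(X)\mid x],\qquad S-\mu v^2=\mu\operatorname{Var}(u(X)\mid x),\qquad\partial_xv=\eta^{-2}\operatorname{Cov}(u(X),X\mid x).
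$$
In particular $v$ and $\partial_xv$ are bounded. The mollified equations and an integration by parts give
$$
\frac d{dt}\frac12\int\mu v^2=\int(S-\mu v^2)\,\partial_xv+\int vq. \tag{21}
$$
Oleinik's condition implies
$$
\partial_xv\le t^{-1}\eta^{-2}\operatorname{Var}(X\mid x)=t^{-1}\operatorname{Var}(Z\mid x).
$$
By Cauchy–Schwarz and $\mathbb EZ^4=3$, the first term on the right of (21) is at most
$$
\sqrt3\,t^{-1}\|u\|_\infty\big(\mathbb E|u(X)-v(X+\eta Z)|^2\big)^{1/2}.
$$
Now $v(X+\eta Z)\to u(X)$ in $L^2$ as $\eta\to0$. Indeed, conditional expectation is the best $L^2$ approximation, and $u_t$ can be approximated in $L^2(\rho_t)$ by Lipschitz functions. Passing to the limit in (21) by dominated convergence gives
$$
\tfrac\varepsilon2K'\le-K-\int ub\,d\rho_t\quad\text{in }\mathcal D'(0,\infty).
$$
The continuity equation gives $f'=\int ub\,d\rho_t$. To check this, approximate $|x|$ by $\sqrt{x^2+\eta^2}$, whose derivative converges boundedly to $\operatorname{sgn}x$ at every point. Finally, $K(t)\to U^2$ as $t\downarrow0$ by (T1). So property 3 holds.

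**Step 2: the estimates for compact support.** By (T2), $X^\tau_t$ and $\bar X_t$ are the derivatives of the convex envelopes of the primitives of $\Xi_t$ and $\bar\Xi_t$. By Natile and Savaré [10, Theorem 3.1], this operation is the $L^2$ projection onto nondecreasing functions, and it is a contraction in every $L^p(0,1)$. Hence $\|X_t^\tau-\bar X_t\|_p\le\|\Xi_t-\bar\Xi_t\|_p$, which is (i).

For the particular choice $v_0=-\tau b_0$, part (i) gives $\rho^\tau=\bar\rho$ for every $\tau$, and $U=L$. Letting $\tau\to0$ in (5) then shows that Tang's $\bar\rho$ is the gradient flow of §2.

Return to general $v_0$. The function $b_0\circ X_0$ is obtained by averaging $\zeta-\frac12$ over the level sets of $X_0$. So $L\le1/\sqrt{12}$, and therefore $\omega\le\omega_\tau$ and $13L\le4$. Also $\varepsilon U^2=\|v_0\|_{L^2(\rho_0)}^2$. Theorem 2, applied to the monotone coupling, gives (ii).

**Step 3: general data.** Let $\chi_n$ be bounded, continuous, strictly increasing, and equal to the identity on $[-n,n]$. Take the data $\rho_0^n=(\chi_n)_\#\rho_0$ and $v_0^n=v_0\circ\chi_n^{-1}$. In the mass variable, $v_0$ and $b_0$ are unchanged. Hence the right sides of (i) and (ii) are unchanged.

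Fix $t_1$. For $t\le t_1$, the function $\Xi^n_t-X^n_0=\Xi_t-X_0$ is bounded by a constant $C$ independent of $n$. Let $|x|<n-C$. The functions $\Xi_t^n-x$ and $\Xi_t-x$ agree where $|X_0|\le n$. Both are negative where $X_0<-n$, and both are positive where $X_0>n$. So the two problems in (T2) have the same minimizers. For each $t$, the minimizer is unique for all but countably many $x$.

Thus the distribution functions agree in the region $|x|<n-C$, $t\le t_1$. Since $\rho u=-\partial_tm$, the velocities agree there $\rho_t\,dt$-almost everywhere. The same argument applies to the limit flows. Consequently the quantile functions, and the velocities along them, agree with the untruncated ones for large $n$, almost everywhere. Fatou's lemma gives (ii), and (i) for $p<\infty$. The bound for $p=\infty$ passes to the pointwise limit. ∎

### 6.2. Optimality

Take $N=|x|/2$, $\rho_0=\frac12(\delta_{-1}+\delta_1)$, and $u_0(\pm1)=\pm U$ with $U\ge0$. Then $L=\frac14$. Both flows are symmetric, and their right-hand particles are at
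$$
\bar x(t)=\Big(1-\frac t4\Big)_+,\qquad x(t)=\Big(1-\frac t4+\varepsilon(1-e^{-t/\varepsilon})(U+L)\Big)_+ .
$$
For $t\le4$ and every $p$,
$$
W_p(\rho_t,\bar\rho_t)=\varepsilon(1-e^{-t/\varepsilon})(U+L).
$$
This is equality in Theorem 3(i). Since $\omega\le\sqrt2\,\varepsilon(U+L)$, it also shows that (5) is asymptotically sharp up to a factor $\sqrt2$.

Now let $\varepsilon\to0$ with $\varepsilon U\to0$. The limit particles collide at time $4$. The Euler particles collide later, by $(4+o(1))\,\varepsilon(U+L)$. Between the two collisions the speeds differ by $\frac14+o(1)$. Therefore
$$
\int_1^\infty e\ge(1+o(1))\,\varepsilon(U+L)L\ge(1+o(1))\,\omega L/\sqrt2 .
$$
So the rates in Theorems 2 and 3(ii) are optimal. The example can be placed on a line in any $\mathbb R^d$.

### 6.3. Why velocities must be compared along a coupling

Take $\rho_0=\delta_0$ and $v_0=1$. Then $\bar\rho_t=\delta_0$ and $\bar u_t(0)=0$, while $\rho^\tau_t=\delta_{\tau(1-e^{-t/\tau^2})}$. For $t>0$ the origin is a vacuum point of $\rho_t^\tau$. For small $\tau$, the formula in [16, Theorem 2.3] assigns to it the value
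$$
u^\tau_t(0)=-\tau^{-1}e^{-t/\tau^2}+\tfrac12(1-e^{-t/\tau^2})\longrightarrow\tfrac12\ne\bar u_t(0).
$$
So the $\bar\rho$-a.e. convergence asserted in [16, Theorem 2.7] fails as literally stated. Theorem 3(ii) is a quantitative replacement.

## 7. Existence in the pressureless case

**Proposition 6.** Let $a=0$, and suppose in addition that $V$ and $N$ are Lipschitz. Then a dissipative solution exists for every $\rho_0\in\mathcal P_2(\mathbb R^d)$ and $u_0\in L^2(\rho_0)$.

*Proof.* Replace $(x,u_0(x))$ by its conditional expectations under $\rho_0$ on an increasing sequence of finite partitions generating the Borel sets. This gives finite particle systems. Between collisions, solve $\varepsilon\ddot x_i+\dot x_i=-b[\rho^n](x_i)$ by Peano's theorem. Merge particles when they meet, conserving mass and momentum. There are finitely many mergers, and they do not increase the energy. We obtain global dissipative solutions $(\rho^n,u^n,0)$.

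Let $M\ge\|\nabla V\|_\infty+\|\nabla N\|_\infty$. The quantity $\int(|u_t^n|-M)_+^2d\rho^n_t$ does not increase under the ODE. By Jensen's inequality it does not increase under averaging or merging either. So it is at most $\int(|u_0|-M)_+^2d\rho_0$. Hence $|u^n_t|^2$ is uniformly integrable, uniformly in $n$ and $t$.

Along a subsequence, $\rho^n\to\rho$ in $W_1$ locally uniformly in time, and so $F(\rho^n_t)\to F(\rho_t)$. The mass–momentum tensors are tight on bounded time intervals and converge weakly to a positive semidefinite tensor. The limit therefore has entries $\rho$, $\rho u$ and $\rho u\otimes u+R$ with $R\ge0$. Tightness also gives $K^n\rightharpoonup K$ weakly-$*$ in $L^\infty_{\rm loc}$, so property 3 passes to the limit.

For the interaction force we use the usual symmetrization, as in [13]. For a test field $\phi$,
$$
\int\phi\cdot(\nabla N*\rho^n)\,d\rho^n=\frac12\iint\nabla N(x-y)\cdot\big(\phi(x)-\phi(y)\big)\,d\rho^nd\rho^n .
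$$
The integrand is bounded and continuous, including on the diagonal. So this term converges, and the weak formulation passes to the limit. ∎
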